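\documentclass[oneside,notitlepage,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\setlist{itemsep = 0pt}
\setlist[enumerate, 1]{label=\upshape (\arabic*), ref=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand \N {\mathbb{N}}
\newcommand \Q {\mathbb{Q}}
\newcommand \Qpos {\Q^{\geq 0}}
\newcommand \U {\mathbb{U}}
\newcommand \Ufin {\mathfrak{U}_{\operatorname{fin}}}
\newcommand \Aut {\operatorname{Aut}}
\newcommand \AutM {\operatorname{Aut_m}}
\newcommand \supp {\operatorname{supp}}
\newcommand \clo [1] {\overline{#1}}
\newcommand \seq [1] {\langle #1 \rangle}
\newcommand \eps {\varepsilon}

\title{The generic two-sorted ultrametric space \\ in coordinates}
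\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bartoš, Kubiś, Kwiatkowska, and Malicki proved that finite two-sorted ultrametric spaces form a Fraïssé class whose limit is the countable rational Urysohn ultrametric space $\U$, and that $\U$ and its completion $\clo{\U}$ are universal for countable and for separable spaces, respectively.
We give a short proof based on one explicit map: a point is coded by the order in which a fixed sequence visits the balls around it.
This map is the universal embedding, and two such maps combine to an automorphism extending a given finite isomorphism.

The same coding shows that the automorphism group of $\clo{\U}$ is universal for automorphism groups of separable ultrametric spaces, which answers a question of those authors.
\end{abstract}

\tableofcontents

\section{Introduction}

An \emph{ultrametric} is a metric satisfying $d(x,z)\leq\max\{d(x,y),d(y,z)\}$.
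For every $r>0$, such a metric partitions the space into closed balls $\bar B_r(x)=\{y: d(x,y)\leq r\}$, and it partitions each of these into open balls $B_r(x)=\{y: d(x,y)<r\}$.
Our argument consists in numbering the pieces of the second partition.

A separable ultrametric space has only countably many distances, so it cannot contain isometric copies of all the others.
Vestfrid~\cite{V} and Lemin and Lemin~\cite{LL} obtained universal spaces by giving up separability, and Gao and Shao~\cite{GS} studied the separable universal spaces that exist once a countable set of distances is fixed.
Bartoš, Kubiś, Kwiatkowska, and Malicki~\cite{BKKM} instead treat the distances as a second sort, which embeddings may move in an order-preserving way.
Their main result \cite[Theorem~3.11, Proposition~3.21, Corollary~3.22]{BKKM} says that in this setting the rational Urysohn ultrametric space is the Fraïssé limit of all finite spaces, that it contains all countable spaces, and that its completion contains all separable ones.
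It is the starting point of their work on generic automorphisms~\cite{BKKM2}.

The proof in \cite{BKKM} amalgamates one-point extensions by a case analysis, carries the Fraïssé limit through three categories by transfer principles for functors, and then extends embeddings to completions.
A second route, in \cite[Section~3.6]{BKKM}, uses a space of functions.
There the space is identified through the extension property and the Fraïssé theorem, isometries are extended using a theorem of Delhommé, Laflamme, Pouzet, and Sauer~\cite{DLPS}, and automorphisms of the distance set are lifted separately.

We replace these steps by one lemma.
A dense sequence in a space with rational distances gives every point a family of integer coordinates, and \emph{the coordinates of a term of the sequence do not depend on later terms}.
Hence two tuples with the same distances get the same coordinates as soon as each is placed at the beginning of an enumeration, and this is homogeneity.
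We never amalgamate by hand or run a back-and-forth construction on points.
The only outside result used is Cantor's theorem that all non-empty countable dense linear orders without endpoints are isomorphic.

Several ingredients are known.
Spaces of finitely supported functions appear in Delon~\cite{Delon} and Nguyen Van Thé~\cite{N}.
Coding points by labels of balls is an old device; see the embedding theorems in \cite{LL} and \cite{DLPS}, the latter being the closest to our map.
That a countable homogeneous space is determined by the branching of its balls is also known, see \cite[Introduction]{DLPS}.
Reducing a finite isomorphism to an isometry by extending its distance part is the idea of \cite[Lemma~3.27]{BKKM}.
What we contribute is the use of the first-visit numbering to obtain embeddings, automorphisms, and uniqueness at once.

\subsection{Summary of the results}

\noindent
\textbf{Preliminaries (Section~\ref{sec:prelim}).}
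We recall the definitions and the function spaces $V\subseteq\clo V$.

\medskip\noindent
\textbf{Generic ultrametric spaces (Section~\ref{sec:generic}).}
This section contains the entire proof of the main theorem.
\begin{itemize}
\item Countably many distances can be made rational without changing the uniformity (Lemma~\ref{lm:distances}), and a dense sequence then yields coordinates (Lemma~\ref{lm:coordinates}).
\item The universality, homogeneity, and amalgamation statements of \cite{BKKM} follow, including uniform continuity of the embeddings (Theorem~\ref{thm:main}).
\end{itemize}

\noindent
\textbf{Automorphism groups (Section~\ref{sec:groups}).}
As an application, not needed for the main theorem, we reprove universality of $\Aut(\U)$ without Katětov functors and answer \cite[Question~4.14]{BKKM} affirmatively (Theorem~\ref{thm:groups}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Two-sorted ultrametric spaces}

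We use the terminology of \cite{BKKM}.
A \emph{space} is a triple $\seq{X,d,D_X}$, where $D_X$ is a linear order with least element $0$, and $d\colon X\times X\to D_X$ is symmetric, vanishes exactly on the diagonal, and satisfies the ultrametric inequality.
It is \emph{finite} or \emph{countable} if both $X$ and $D_X$ are, \emph{precise} if $d$ is onto, and \emph{rational} if $D_X=\Qpos$.
Topological and uniform notions refer to the open balls with radii in $D_X^{>0}=D_X\setminus\{0\}$.
If $D_X=\{0\}$, there is at most one point, and the space is regarded as discrete.

A \emph{dc-embedding} $f\colon X\to Y$ is a map of points together with an order embedding $D_f\colon D_X\to D_Y$ such that $D_f(0)=0$ and $d(f(x),f(y))=D_f(d(x,y))$.
It is \emph{isometric} if $D_f$ is an inclusion.
For an order embedding $h\colon D_X\to\Qpos$ with $h(0)=0$, let $X^h$ denote the rational space $\seq{X,h\circ d,\Qpos}$.
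Thus, for rational $Y$, a dc-embedding $X\to Y$ with distance part $h$ is the same as an isometric embedding $X^h\to Y$.

A space is \emph{dc-homogeneous} if every dc-isomorphism between its finite substructures extends, on both sorts, to a dc-automorphism.
It is \emph{iso-homogeneous} if every isometry between finite subsets extends to a surjective isometry.

Let $\Ufin$ be the class of finite spaces with dc-embeddings.
To say that it is a \emph{Fraïssé class} means that it has countably many isomorphism types and the joint embedding and amalgamation properties.
Its \emph{Fraïssé limit} $\U$ is a countable dc-homogeneous space into which every finite space dc-embeds.
The \emph{rational Urysohn ultrametric space} $\U_\Q$ is a countable rational iso-homogeneous space containing an isometric copy of every rational space with finitely many points.
We do not assume that either exists.
Their uniqueness is standard, and Remark~\ref{rmk:unique} gives a direct proof.

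\subsection{Spaces of functions}

For $f\colon\Q^{>0}\to\N=\{0,1,\dots\}$ let $\supp(f)=\{r: f(r)\neq0\}$, and put
\begin{align*}
V&=\{f: \supp(f)\text{ is finite}\},\\
\clo V&=\{f: \supp(f)\cap[\eps,\infty)\text{ is finite for every }\eps>0\}.
\end{align*}
These are rational spaces with $d(f,g)=\max\{r: f(r)\neq g(r)\}$ for $f\neq g$, and $V$ is countable.
We have $d(f,g)<\eps$ exactly when $f$ and $g$ agree on $[\eps,\infty)$.
So $V$ is dense in $\clo V$, by truncation, and every Cauchy sequence in $\clo V$ stabilizes on each $[\eps,\infty)$ and hence converges.
Therefore $\clo V$ is the Cauchy completion of $V$.

A non-empty rational space is \emph{infinitely branching} if every closed ball of radius $r>0$ contains infinitely many open balls of radius $r$.
Varying the value $f(r)$ shows that $V$ is infinitely branching.
The same is then true of $V^h$ for every order automorphism $h$ of $\Qpos$.

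\section{Generic ultrametric spaces}\label{sec:generic}

\subsection{Coordinates}

\begin{lemma}\label{lm:distances}
If $D_X$ is countable, then there is an order embedding $h\colon D_X\to\Qpos$ with $h(0)=0$ such that the identity $X\to X^h$ is a uniform homeomorphism.
\end{lemma}

\begin{proof}
We may assume $D_X\neq\{0\}$.
By Cantor's theorem we can identify $\Q^{>0}$ with the lexicographic product $D_X^{>0}\times\Q$.
Put $h(r)=\seq{r,0}$ for $r>0$.
Then $d(x,y)<r$ implies $h(d(x,y))<\seq{r,q}$ for every $q$, and $h(d(x,y))<\seq{r,0}$ implies $d(x,y)<r$.
\end{proof}

Let $X$ be a rational space with a dense sequence $(x_n)_{n\in\N}$, repetitions allowed.
Given $x\in X$ and $r\in\Q^{>0}$, number the open balls of radius $r$ inside $\bar B_r(x)$ by $0,1,2,\dots$, in the order in which the sequence first visits them.
By density, each of them gets a number.
Define the \emph{coordinate map} $c$ by
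\[
c(x)(r)=\text{the number given to }B_r(x).
\]

\begin{lemma}\label{lm:coordinates}\hfill
\begin{enumerate}
\item\label{c:initial} The function $c(x_n)$ belongs to $V$ and depends only on the distances $d(x_i,x_j)$ for $i,j\leq n$.
\item\label{c:isometric} The map $c$ is an isometric embedding $X\to\clo V$.
\item\label{c:onto} If $X=\{x_n: n\in\N\}$ is infinitely branching, then $c[X]=V$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{c:initial}
Let $m\leq n$ be least with $d(x_m,x_n)<r$.
Then $c(x_n)(r)$ is the number of classes of the equivalence relation $d<r$ on the set $\{x_i: i<m,\ d(x_i,x_n)=r\}$.
This involves only $x_0,\dots,x_n$, and it is zero unless $r=d(x_i,x_n)$ for some $i<n$.

\ref{c:isometric}
If $r>d(x,y)$, then $x$ and $y$ have the same open and the same closed ball of radius $r$, so $c(x)(r)=c(y)(r)$.
If $r=d(x,y)>0$, they lie in different open balls inside the same closed ball, so $c(x)(r)\neq c(y)(r)$.
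Thus $c$ preserves distances.
Also, $c(x)$ agrees on $[\eps,\infty)$ with $c(x_n)\in V$ whenever $d(x,x_n)<\eps$, so $c(x)\in\clo V$.

\ref{c:onto}
We find a preimage of $f\in V$ by induction on the size of its support.
The zero function is $c(x_0)$.
For $f\neq0$ let $r=\min\supp(f)$.
By induction, some $c(y)$ agrees with $f$ above $r$.
Let $B$ be the open ball numbered $f(r)$ inside $\bar B_r(y)$, and let $x$ be the first term of the sequence in $B$.
Then $c(x)$ agrees with $c(y)$ above $r$, and $c(x)(r)=f(r)$.
For $s<r$, the point $x$ is also the first term in $\bar B_s(x)\subseteq B$, so $c(x)(s)=0$.
Hence $c(x)=f$.
\end{proof}

\subsection{The class of all finite ultrametric spaces}

\begin{theorem}[Bartoš--Kubiś--Kwiatkowska--Malicki]\label{thm:main}\hfill
\begin{enumerate}
\item\label{m:universal} Every countable space has a uniformly continuous dc-embedding into $V$.
Every separable space with countable distance set, in particular every precise separable space, has one into $\clo V$.
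For rational spaces these embeddings can be chosen isometric.
\item\label{m:homogeneous} The space $V$ is dc-homogeneous and iso-homogeneous.
\item\label{m:Fraisse} $\Ufin$ is a Fraïssé class, and $V$ is both its limit $\U$ and the rational Urysohn ultrametric space $\U_\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{m:universal}
Take $h$ from Lemma~\ref{lm:distances}, or the identity if the space $X$ is rational.
If $X$ has no points, $h$ is all we need.
Otherwise choose a dense sequence $(x_n)$ in $X$, listing all points if $X$ is countable.
It is dense in $X^h$ as well.
By Lemma~\ref{lm:coordinates}, its coordinate map $X^h\to\clo V$, together with $h$, is the required embedding, and it takes values in $V$ in the countable case.
A precise separable space has countable distance set, because $d(x,y)=d(x_m,x_n)$ whenever $d(x,x_m),d(y,x_n)<d(x,y)$.

\ref{m:homogeneous}
Let $p$ be a dc-isomorphism between finite substructures of $V$, and let $a_0,\dots,a_{k-1}$ be the points of its domain.
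Extend $D_p$ piecewise linearly to an order automorphism $h$ of $\Qpos$, taking the identity if $p$ is an isometry.
Consider the coordinate maps
\begin{align*}
c&\colon V^h\to V &&\text{of an enumeration starting with }a_0,\dots,a_{k-1},\\
c'&\colon V\to V &&\text{of an enumeration starting with }p(a_0),\dots,p(a_{k-1}).
\end{align*}
Both are surjective isometries by Lemma~\ref{lm:coordinates}\ref{c:isometric} and \ref{c:onto}.
Since $h(d(a_i,a_j))=d(p(a_i),p(a_j))$, Lemma~\ref{lm:coordinates}\ref{c:initial} gives $c(a_i)=c'(p(a_i))$.
So $(c')^{-1}\circ c$, with distance part $h$, is a dc-automorphism of $V$ extending $p$.
It is an isometry if $p$ is.

\ref{m:Fraisse}
Clearly $\Ufin$ has countably many isomorphism types.
Any two finite spaces embed into $V$ by~\ref{m:universal}, and hence into a common finite substructure of $V$.
Given $\alpha_i\colon A\to B_i$ in $\Ufin$ for $i=1,2$, choose embeddings $e_i\colon B_i\to V$.
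By~\ref{m:homogeneous} there is an automorphism $g$ with $g\circ e_1\circ\alpha_1=e_2\circ\alpha_2$, and a finite substructure containing the images of $g\circ e_1$ and $e_2$ is an amalgam.
Finally, \ref{m:universal} and \ref{m:homogeneous} include the defining properties of both $\U$ and $\U_\Q$.
\end{proof}

The countability assumption on the distance set in \ref{m:universal} is necessary, since a dc-embedding maps that set injectively into $\Qpos$.

\begin{remark}\label{rmk:unique}
Uniqueness can be read off from Lemma~\ref{lm:coordinates} too.
Let $W$ be any Fraïssé limit of $\Ufin$.
It has positive distances $r_1<r_2<r_3$, and its automorphisms move $\seq{r_1,r_3}$ to any increasing pair of positive distances and $r_2$ to any positive distance.
So $D_W^{>0}$ is dense without endpoints, and we may assume that $W$ is rational.
For every $n\geq2$ there are $n$ points in $W$ at a common distance from each other.
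An automorphism moves one of them to any given point and the common distance to any given $r>0$.
Hence $W$ is infinitely branching, and so it is isometric to $V$.
For $\U_\Q$, start with $n$ points at mutual distance $r$ and move them by an isometry.
\end{remark}

\section{Automorphism groups}\label{sec:groups}

From now on we identify $\U$ with $V$ and $\clo\U$ with $\clo V$.
The group $\Aut(X)$ of dc-automorphisms carries the topology of pointwise convergence with both sorts discrete.
For precise $X$, we write $\AutM(X)$ for the same group with the topology of pointwise convergence on points with respect to the ultrametric; this is the setting for which that topology is intended in \cite{BKKM}.

Part~\ref{g:countable} below is \cite[Corollary~4.13]{BKKM}, and part~\ref{g:separable} answers \cite[Question~4.14]{BKKM}.
The proof uses the action of $\Aut(\Qpos)$ on $V$ from \cite[Proposition~3.26]{BKKM}.
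The idea of recognizing a product as a Urysohn ultrametric space from its branching appears in Ishiki~\cite{I}.

\begin{theorem}\label{thm:groups}
There are embeddings of topological groups
\begin{enumerate}
\item\label{g:countable} $\Aut(X)\to\Aut(\U)$ for every countable space $X$,
\item\label{g:separable} $\AutM(X)\to\AutM(\clo\U)$ for every precise separable space $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $D_X\neq\{0\}$, as otherwise the group is trivial, and that $X$ has a point, as adding one to an empty space does not change the group.
Identify $\Q^{>0}$ with $D_X^{>0}\times\Q$ and take $h$ as in the proof of Lemma~\ref{lm:distances}.
Every $g\in\Aut(X)$ induces an order automorphism $\hat g$ of $\Qpos$ by $\hat g(\seq{r,q})=\seq{D_g(r),q}$, and $\hat g\circ h=h\circ D_g$.

Let $Y=X^h\times V$ with the maximum of the two ultrametrics.
It is infinitely branching because $V$ is.
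The formula
\[
\phi(g)(x,f)=\seq{g(x),\,f\circ\hat g^{-1}}
\]
defines a dc-automorphism of $Y$ with distance part $\hat g$, and $\phi\colon\Aut(X)\to\Aut(Y)$ is a homomorphism.
It is injective, since $g$ and $D_g$ are copied by the restrictions of $\phi(g)$ to $X\times\{0\}$ and to $h[D_X]$.

\ref{g:countable}
Here $Y$ is countable, so it is isometric to $V$ by Lemma~\ref{lm:coordinates}.
Each value of $\phi(g)$, in either sort, depends on finitely many values of $g$ and $D_g$, so $\phi$ is continuous.
The restrictions just mentioned show that its inverse is continuous.

\ref{g:separable}
For a countable dense $X_0\subseteq X$, the dense subspace $X_0\times V$ of $Y$ is isometric to $V$ by Lemma~\ref{lm:coordinates}.
So the completion $\clo Y$ is isometric to $\clo V$.
Each $\phi(g)$ is a uniform homeomorphism and thus extends uniquely to $\clo Y$.
The extension has the same distance part, because the distance of two distinct points does not change when they are replaced by close enough approximations.
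We therefore regard $\phi$ as an injective homomorphism into $\AutM(\clo Y)$.

Suppose that a net $g_i$ converges to $g$ in $\AutM(X)$.
Every $r\in D_X^{>0}$ is of the form $d(x,x')$, so eventually $D_{g_i}(r)=d(g_i(x),g_i(x'))=D_g(r)$.
Hence $\hat g_i$ eventually agrees with $\hat g$ on any given finite set, and $\phi(g_i)(y)\to\phi(g)(y)$ for all $y\in Y$.
Given $z\in\clo Y$ and $\eps\in\Q^{>0}$, put $\delta=\hat g^{-1}(\eps)$ and choose $y\in Y$ with $d(y,z)<\delta$.
Eventually $\hat g_i(\delta)=\eps$, and consecutive points in the list
\[
\phi(g_i)(z),\quad \phi(g_i)(y),\quad \phi(g)(y),\quad \phi(g)(z)
\]
are at distance less than $\eps$.
Thus $\phi(g_i)\to\phi(g)$.
Conversely, if $\phi(g_i)\to\phi(g)$, then restricting to $X\times\{0\}$, which is homeomorphic to $X$ by Lemma~\ref{lm:distances}, gives $g_i\to g$.
\end{proof}

\end{document}
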